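\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zt}{\Z^{\theta}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\toba}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gkd}{\operatorname{GKdim}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Growth of Nichols algebras with generic braiding]{On the growth of Nichols algebras with generic braiding}
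\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification:} Primary 17B37;
Secondary 16T05, 16P90. \newline \indent {\it Key words and phrases:}
pointed Hopf algebras, Nichols algebras, Gelfand-Kirillov dimension.}

\begin{abstract}
We give a short proof of the classification of pointed Hopf algebra
domains with finite Gelfand-Kirillov dimension, finitely generated
abelian group and generic infinitesimal braiding. It uses no
PBW-basis, no Weyl groupoid and no braid group action.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\kk$ is algebraically closed of
characteristic $0$. The group of group-like elements of a Hopf algebra
$H$ is written $G(H)$, and $H$ is pointed when $\kk G(H)$ is its
coradical. We abbreviate Gelfand-Kirillov dimension to $\gkd$.

Our aim is a direct proof of the following theorem of Andruskiewitsch
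and Angiono \cite[Th. 1.1]{AA}.

\begin{theorem}\label{main}
Suppose that $H$ is a pointed Hopf algebra, that $\Gamma=G(H)$ is
finitely generated and abelian, and that the infinitesimal braiding of
$H$ is generic. These conditions are equivalent:

(a). $H$ is a domain and $\gkd H<\infty$.

(b). $\Gamma$ is free abelian of finite rank, and $H$ is isomorphic as
a Hopf algebra to $U(\D)$ for some generic datum $\D$ for $\Gamma$.
\end{theorem}

Generic data and the algebras $U(\D)$ are defined in the Appendix. We
deduce Theorem \ref{main} from one statement about braided Hopf
algebras, whose terms are explained in \S\ref{diagonal}.

\begin{theorem}\label{key}
Let $V$ be a braided vector space with generic matrix $\bq$, let $S$ be
a pre-Nichols algebra of $\bq$, and let $S^*$ be its graded dual. These
conditions are equivalent:

(a). $\gkd S^*<\infty$.

(b). $\gkd S<\infty$.

(c). $\bq$ is of finite Cartan type, and the quantum Serre relations
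are defining relations of $S$.

\noindent When they hold, $S$ is the Nichols algebra $\toba(V)$.
\end{theorem}

For positive braidings, Theorem \ref{main} was obtained by
Andruskiewitsch and Schneider \cite[Th. 5.2]{AS2}, building on Rosso
\cite{R}. Their proof twists the braiding to one of Drinfeld-Jimbo type
and then uses the structure theory of quantum groups: Lusztig's root
vectors, their specialization, the PBW theorem and the Serre
presentation of $\toba(V)$. The proof in \cite{AA} adds Kharchenko's
PBW-bases \cite{Kh} and Heckenberger's Weyl groupoid \cite{H}. Later
work on the growth of Nichols algebras of diagonal type
\cite{AAH, HS, AG} also proceeds through reflections and root systems.

We replace all of this by three short arguments.
\begin{enumerate}
\item If $\gkd S<\infty$, then a chain of prime ideals of $S^*$ must
stop, and this means that $S=\kk[x_{i_1}]\cdots\kk[x_{i_N}]$. The same
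ideals show that $S^*$ is a domain (Proposition \ref{feigin}).
\item A cyclic $S$-module on which the $x_i$ are locally nilpotent is
then finite-dimensional. The top degree of one such module shows that
the Cartan matrix is of finite type (Proposition \ref{finitetype}).
\item Conversely, in finite type the degree of a homogeneous component
can be lowered by a fixed proportion while losing at most half of its
dimension. This gives polynomial growth (Proposition \ref{growth}).
\end{enumerate}
The Serre presentation of $\toba(V)$ and generation in degree one then
follow together. From the representation theory of quantum groups we
need only the finite-dimensional modules of $U_v(\mathfrak{sl}_2)$.

Several ingredients are known, and we include their proofs. The maps in
(1) are Feigin's homomorphisms, in the form given by Berenstein
\cite[Lemma 0.4, Cor. 1.3]{Be}, who analysed their kernels by means of
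the Weyl group and extremal vectors. The chain argument imitates the
classical one for algebraic groups generated by irreducible
subvarieties \cite[\S 2.2]{Bo}. Lemma \ref{rosso} is essentially
Rosso's \cite[Lemma 19]{R}, and the idea of applying it to primitive
elements comes from \cite[Lemma 5.1]{AS2}. The subalgebras $K_i$ of
\S\ref{onevertex} appear in \cite[Ch. 38]{L} and \cite{H}. Producing a
highest weight module by adjoining a vertex is a device that goes back
to Rosso. The lifting step follows \cite{AS2}. What we believe to be new
is the growth criterion obtained from (1) and (2), and the estimate (3).

The note is arranged as follows. Section \ref{duals} studies $S^*$.
Section \ref{adjoint} studies the adjoint action and ends with the proof
of Theorem \ref{key}. Section \ref{lifting} proves Theorem \ref{main}.

\section{Pre-Nichols algebras and their duals}\label{duals}

We draw two consequences of finite growth, both by computing in $S^*$.
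First, $S$ is a finite product of polynomial algebras in one generator.
Second, the degrees of the primitive elements of $S$ are constrained.

We use these general properties of $\gkd$, see \cite[Lemma 3.1, Prop.
3.15, Lemma 6.5]{KL}. It does not increase on passing to a subalgebra,
to a quotient, or to the graded algebra associated to a filtration. If
$I$ is a non-zero proper ideal of a domain $B$, then
\begin{equation}\label{drop}
\gkd B\ge \gkd B/I+1 .
\end{equation}

\subsection{Braided vector spaces of diagonal type}\label{diagonal}

Our reference for the basic notions is \cite{AS1}. Let $V$ have a basis
$x_1,\dots,x_\theta$ and the braiding $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$,
where $\bq=(q_{ij})$ has entries in $\kk^\times$. The braiding and the
matrix are \emph{generic} if no $q_{ii}$ is a root of $1$.

Let $\e_1,\dots,\e_\theta$ be the standard basis of $\zt$. For
$\alpha,\beta\in\zt$ put $|\beta|=\sum_i\beta_i$ and
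$q_{\alpha,\beta}=\prod_{i,j}q_{ij}^{\alpha_i\beta_j}$. Grade the tensor
algebra $T=T(V)$ by $\deg x_i=\e_i$, and multiply in $T\ot T$ by
\[(a\ot b)(a'\ot b')=q_{\deg b,\deg a'}\,aa'\ot bb'.\]
The coproduct of $T$ is the algebra map with
$\Delta(x_i)=x_i\ot1+1\ot x_i$.

A \emph{pre-Nichols algebra} of $\bq$ will mean a quotient $S=T/J$,
where $J\subseteq\bigoplus_{n\ge2}V^{\ot n}$ is a $\zt$-graded ideal and
a coideal. We write $S_\beta$ for its components and
$S^{\le n}=\bigoplus_{|\beta|\le n}S_\beta$. Thus $\gkd S<\infty$ if and
only if $\dim S^{\le n}$ is bounded by a polynomial in $n$. The graded
dual $S^*=\bigoplus_\beta S_\beta^*$ is an algebra with product
$fg=(f\ot g)\Delta$. The Nichols algebra $\toba(V)$ is the unique
pre-Nichols algebra whose primitive elements all lie in $V$.

A pre-Nichols algebra is a braided Hopf algebra, so it has a braided
adjoint representation. This is an algebra map $\ad:S\to\End S$ with
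\[\ad x_i(b)=x_ib-q_{\e_i,\beta}\,bx_i,\qquad b\in S_\beta .\]

Write $(n)_q=1+q+\dots+q^{n-1}$ and $(n)_q!=(1)_q\cdots(n)_q$. Suppose
that $q=q_{ii}$ is not a root of $1$. Put $x_i^{(n)}=x_i^n/(n)_q!$ and,
for a fixed $j\ne i$, $y_n=(\ad x_i)^n(x_j)$. Induction on $n$ gives the
standard formulas
\begin{align}
\Delta(x_i^{(n)})&=\sum_{k=0}^n x_i^{(k)}\ot x_i^{(n-k)},\label{divided}\\
\Delta(y_n)&=y_n\ot1+\sum_{k=0}^n\binom nk_{q}\,
\prod_{l=k}^{n-1}(1-q^lq_{ij}q_{ji})\;x_i^{n-k}\ot y_k .\label{coprod}
\end{align}
If $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for an integer $a_{ij}\le0$, then
\eqref{coprod} shows that
\[z_{ij}=(\ad x_i)^{1-a_{ij}}(x_j)\]
is primitive in $T$.

A generic matrix is of \emph{Cartan type} if such integers $a_{ij}$
exist for all $i\ne j$. They are unique, and with $a_{ii}=2$ they form a
generalized Cartan matrix $A$. We put
$h_i(\beta)=\sum_ja_{ij}\beta_j$, so that
\begin{equation}\label{hi}
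q_{\e_i,\beta}\,q_{\beta,\e_i}=q_{ii}^{h_i(\beta)} .
\end{equation}
The \emph{quantum Serre relations} are the relations $z_{ij}=0$,
$i\neq j$. Since the $z_{ij}$ are primitive, these relations define a
pre-Nichols algebra $U^+_\bq$. We say that $\bq$ is of \emph{finite
Cartan type} if $A$ is of finite type.

\subsection{Feigin homomorphisms}

\begin{prop}\label{feigin}
Let $S$ be a pre-Nichols algebra of a generic matrix. Then $S^*$ is a
domain. Moreover, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\gkd S<\infty$.
\item[(ii)] $\gkd S^*<\infty$.
\item[(iii)] There are indices $i_1,\dots,i_N$ such that
$S=\kk[x_{i_1}]\cdots\kk[x_{i_N}]$, that is, the monomials
$x_{i_1}^{n_1}\cdots x_{i_N}^{n_N}$ span $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i_1,i_2,\dots$ be the periodic sequence
$1,\dots,\theta,1,\dots,\theta,\dots$. The graded subspaces
$C_N=\kk[x_{i_1}]\cdots\kk[x_{i_N}]$ increase with $N$, and their union
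is $S$. Hence their annihilators $P_N\subseteq S^*$ decrease, and
$\bigcap_NP_N=0$.

Let $Q_N$ be the algebra with generators $t_1,\dots,t_N$ and relations
$t_lt_k=q_{i_ki_l}t_kt_l$ for $k<l$. It is a skew polynomial ring, hence
a domain. For $a\in\N_0^N$ put $t^a=t_1^{a_1}\cdots t_N^{a_N}$ and
$x^{(a)}=x_{i_1}^{(a_1)}\cdots x_{i_N}^{(a_N)}$. With
$\omega(a,b)=\prod_{k<l}q_{i_ki_l}^{b_ka_l}$, the relations of $Q_N$ and
\eqref{divided} give
\[t^at^b=\omega(a,b)\,t^{a+b},\qquad
\Delta(x^{(d)})=\sum_{a+b=d}\omega(a,b)\,x^{(a)}\ot x^{(b)} .\]
Therefore $f\mapsto\sum_af(x^{(a)})\,t^a$, a finite sum, is an algebra
map $S^*\to Q_N$. Its kernel is $P_N$. So $P_N$ is an ideal and
$S^*/P_N$ is a domain. Two non-zero elements of $S^*$ lie outside $P_N$
for large $N$, so their product is non-zero.

(i) $\Rightarrow$ (ii). The components of $S$ and $S^*$ have the same
dimensions.

(ii) $\Rightarrow$ (iii). By \eqref{drop}, each strict inclusion
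$P_{N+1}\subsetneq P_N$ gives $\gkd S^*/P_{N+1}\ge\gkd S^*/P_N+1$. So
there are at most $\gkd S^*$ strict inclusions. For large $N$ we get
$P_N=0$, that is, $C_N=S$.

(iii) $\Rightarrow$ (i). We have $\dim S^{\le n}\le(n+1)^N$.
\end{proof}

\subsection{Primitive elements}

The algebra $S^*$ is a subalgebra of $T^*$. Let $[w]$, for $w$ a word in
$1,\dots,\theta$, be the basis of $T^*$ dual to the monomials. By the
definition of $\Delta$, the product $[u][w]$ is the sum over all shuffles
of $u$ and $w$, where a shuffle carries a factor $q_{kl}$ each time a
letter $k$ of $w$ precedes a letter $l$ of $u$.

\begin{lema}\label{rosso}
Let $S$ be a pre-Nichols algebra of a generic matrix, with
$\gkd S<\infty$. Let $y\in S_\beta$ be non-zero and primitive, and
suppose that $\beta\ne\e_i$. Then
$q_{\e_i,\beta}\,q_{\beta,\e_i}=q_{ii}^{-m}$ for some $m\in\N_0$.
\end{lema}

\begin{proof}
By \eqref{divided} and induction, $x_i^n$ is neither zero nor primitive
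for $n\ge2$. So $\e_i$ and $\beta$ are linearly independent. The
subalgebra generated by the primitive elements $x_i$ and $y$ is then
$\Z^2$-graded, and it is a pre-Nichols algebra on two generators with
finite $\gkd$. Replacing $S$ by it, we may assume that $\theta=2$,
$x_i=x_1$ and $y=x_2$. Here $q=q_{11}$ is not a root of $1$; we shall
use nothing about $q_{22}$.

Suppose that $q^nq_{12}q_{21}\ne1$ for all $n\ge0$. The shuffle rule
gives
\begin{align*}
[1][1^n2]&=(n+1)_q[1^{n+1}2]+q^nq_{21}[1^n21],\\
[1^n2][1]&=q_{12}(n+1)_q[1^{n+1}2]+[1^n21].
\end{align*}
Consequently
\[[1][1^n2]-q^nq_{21}[1^n2][1]=(n+1)_q(1-q^nq_{12}q_{21})[1^{n+1}2].\]
As $[1],[2]\in S^*$, all the $[1^n2]$ belong to $S^*$.

Let $n_1<\dots<n_r$. In a shuffle of the words
$1^{n_1}2,\dots,1^{n_r}2$, the first $2$ is preceded by at least $n_1$
letters, with equality only if the shuffle begins with the whole first
word. Order words lexicographically with $2>1$. By induction on $r$, the
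largest word in $[1^{n_1}2]\cdots[1^{n_r}2]$ is the concatenation
$1^{n_1}2\cdots1^{n_r}2$, and its coefficient is $1$. So these products
are linearly independent. Taking all subsets of $\{0,\dots,n-1\}$, we
find $\dim S^{\le n^2}\ge2^n$. This contradicts $\gkd S<\infty$.
\end{proof}

\begin{cor}\label{serre}
Let $S$ be a pre-Nichols algebra of a generic matrix $\bq$, with
$\gkd S<\infty$.
\begin{enumerate}
\item[(a)] $\bq$ is of Cartan type.
\item[(b)] If $|\beta|\ge2$ and $S_\beta$ contains a non-zero primitive
element, then $h_i(\beta)\le0$ for all $i$.
\item[(c)] The quantum Serre relations hold in $S$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $y=x_j$ in Lemma \ref{rosso}. Part (b) follows from the
Lemma and \eqref{hi}. Part (c) follows from (b), because $z_{ij}$ is
primitive and $h_i(\deg z_{ij})=2-a_{ij}>0$.
\end{proof}

\section{The adjoint action}\label{adjoint}

Under the Serre relations, $\ad x_i$ is the raising operator of an action
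of $U_v(\mathfrak{sl}_2)$ on a subalgebra of $S$. Its injectivity on
negative weights will show that finite growth forces finite type. Its
surjectivity onto positive weights will give the converse.

\subsection{The action at one vertex}\label{onevertex}

We need the following fact \cite[Ths. 2.6 and 2.9]{J}. Let
$v\in\kk^\times$ not be a root of $1$. Let $M=\bigoplus_{h\in\Z}M_h$ be
finite-dimensional, with operators $E$, $F$ of degrees $2$, $-2$ such
that
\begin{equation}\label{sl2}
EF-FE=\frac{v^h-v^{-h}}{v-v^{-1}}\quad\text{on }M_h .
\end{equation}
Then $E^h:M_{-h}\to M_h$ is bijective for all $h\ge0$.

Let $S$ be a pre-Nichols algebra of any matrix. Call $i$ a \emph{Serre
vertex} if $q_{ii}$ is not a root of $1$ and, for each $j\ne i$, there
is an integer $a_{ij}\le0$ with $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ and
$z_{ij}=0$ in $S$. Then $h_i$ is defined as before and satisfies
\eqref{hi}. Let $K_i$ be the subalgebra generated by the elements
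$(\ad x_i)^n(x_j)$ with $j\ne i$ and $n\ge0$.

\begin{lema}\label{vertex}
Let $i$ be a Serre vertex of $S$, and write $K=K_i$.
\begin{enumerate}
\item[(a)] $K$ is stable under every $\ad x_j$, and
$S=\sum_{n\ge0}Kx_i^n$.
\item[(b)] $\ad x_i$ is locally nilpotent on $K$.
\item[(c)] If $\gamma\in\zt$ and $h=h_i(\gamma)\ge0$, then
$(\ad x_i)^h:K_{\gamma-h\e_i}\to K_\gamma$ is bijective.
\end{enumerate}
\end{lema}

\begin{proof}
Write $x=x_i$, $q=q_{ii}$, $E=\ad x$ and $\partial=([i]\ot\id)\Delta$.
Then $\partial(x_j)=\delta_{ij}$ and, for $b\in S_\beta$ and $b'\in S$,
\begin{align*}
E(bb')&=E(b)b'+q_{\e_i,\beta}\,bE(b'),&
\partial(bb')&=\partial(b)b'+q_{\beta,\e_i}\,b\,\partial(b').
\end{align*}

(a). By the first rule, $K$ is stable under $E$. For $j\neq i$, it is
stable under $\ad x_j$ because it is graded and contains $x_j$. Since
$xb=E(b)+q_{\e_i,\beta}bx$, the space $\sum_nKx^n$ is stable under left
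multiplication by all the generators of $S$. It contains $1$, so it is
$S$.

(b). Only finitely many of the generators of $K$ are non-zero, and each
involves exactly one letter other than $x$. For fixed $\gamma$, the
space $M=\bigoplus_{n\in\Z}K_{\gamma+n\e_i}$ is spanned by products of a
fixed number of these generators. So $M$ is finite-dimensional, and $E$
is nilpotent on it.

(c). For $b\in S_\beta$, the second rule and \eqref{hi} give
\begin{equation}\label{commute}
\begin{split}
\partial E(b)&=b+q\,x\partial(b)-q_{\e_i,\beta}\,\partial(b)x
-q^{h_i(\beta)}b\\
&=qE\partial(b)+(1-q^{h_i(\beta)})\,b .
\end{split}
\end{equation}
By induction, $\partial E^n(x_j)\in\kk E^{n-1}(x_j)$ for $j\ne i$ and
$n\geq1$. Hence $\partial$ preserves $K$, and also $M$. Grade $M$ by the
value of $h_i$, choose $v$ with $v^2=q$, and define
$F=v^{2-h}(v-v^{-1})^{-1}\partial$ on $M_h$. Then \eqref{commute}
becomes \eqref{sl2}, and (c) follows.
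\end{proof}

\subsection{From finite growth to finite type}

We use Vinberg's criterion \cite[Th. 4.3, Cor. 4.3]{K}. A generalized
Cartan matrix $A$ is of finite type if and only if there is a real
vector $u$ such that all entries of $u$ and of $Au$ are positive. In
this case $A$ is invertible, and $A^t$ is also of finite type.

\begin{prop}\label{finitetype}
If a generic matrix $\bq$ has a pre-Nichols algebra $S=T/J$ with
$\gkd S<\infty$, then $\bq$ is of finite Cartan type.
\end{prop}

\begin{proof}
By Corollary \ref{serre}, $\bq$ is of Cartan type and the Serre
relations hold in $S$. Adjoin a vertex $0$, with $q_{00}=q_{0i}=1$ and
$q_{i0}=q_{ii}^{-1}$ for $1\le i\le\theta$. Let $\widehat S$ be the
quotient of $\kk\langle x_0,\dots,x_\theta\rangle$ by the ideal
generated by $J$ and the primitive elements $(\ad x_i)^2(x_0)$,
$1\le i\le\theta$. It is a pre-Nichols algebra in which
$1,\dots,\theta$ are Serre vertices, with $a_{i0}=-1$.

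The algebra $S$ acts on $\widehat S$ through the natural map
$S\to\widehat S$ and the adjoint representation. Let $L$ be the
$S$-submodule generated by $x_0$; it is graded and non-zero. By Lemma
\ref{vertex} (a), $L$ lies in $K_i\subseteq\widehat S$ for each $i\ge1$.
So each $\ad x_i$, $i\geq 1$, is locally nilpotent on $L$. By
Proposition \ref{feigin},
\[L=\kk[\ad x_{i_1}]\cdots\kk[\ad x_{i_N}]\,x_0 .\]
Each of the $N$ factors takes a finite-dimensional subspace of $L$ to a
finite-dimensional subspace. Hence $\dim L<\infty$.

Choose $\beta\in\N_0^\theta$ with $L_{\e_0+\beta}\ne0$ and $|\beta|$
maximal. This component is killed by $\ad x_i$ for all $i\ge1$. By Lemma
\ref{vertex} (c), $\ad x_i$ is injective on the components of $K_i$ where
$h_i$ is negative. Therefore
\[0\le h_i(\e_0+\beta)=-1+\sum_{j=1}^\theta a_{ij}\beta_j,
\qquad 1\le i\le\theta .\]
So $A\beta$ has positive entries, and so does $\beta$, since
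$2\beta_i\ge(A\beta)_i$. By Vinberg's criterion, $A$ is of finite type.
\end{proof}

\subsection{From finite type to finite growth}

Let $A$ be of finite type. There is a vector $u$ with positive entries
such that all entries of $A^tu$ are at least $1$. Then
$\sum_iu_ih_i(\beta)\ge|\beta|$ for $\beta\in\N_0^\theta$. So there is a
constant $0<\kappa<1$ with
\begin{equation}\label{kappa}
\max_i h_i(\beta)\ge3\kappa|\beta|\qquad\text{for all }
\beta\in\N_0^\theta .
\end{equation}

\begin{prop}\label{growth}
If $\bq$ is generic of finite Cartan type, then $\gkd U^+_\bq<\infty$.
\end{prop}

\begin{proof}
Let $S=U^+_\bq$ and $0\ne\beta\in\N_0^\theta$. Choose $i$ with
$h=h_i(\beta)\ge3\kappa|\beta|$. Put $x=x_i$, $K=K_i$ and
$m=\lceil h/3\rceil$. We claim that
\begin{equation}\label{halving}
S_\beta=x^mS_{\beta-m\e_i}+S_{\beta-m\e_i}\,x^m .
\end{equation}
By Lemma \ref{vertex} (a), $S_\beta=\sum_nK_{\beta-n\e_i}x^n$. The terms
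with $n\ge h/3$ lie in $Sx^m$. If $n<h/3$, then
$h_i(\beta-n\e_i)=h-2n>0$, and Lemma \ref{vertex} (c) gives
\[K_{\beta-n\e_i}\,x^n\subseteq\big((\ad x)^{h-2n}S\big)x^n
\subseteq\sum_{k+l=h-n}x^kSx^l .\]
Here $k+l>2h/3$, so $k\ge m$ or $l\ge m$. This proves \eqref{halving}.

Thus $\gamma=\beta-m\e_i$ satisfies
\[\dim S_\beta\le2\dim S_\gamma,\qquad|\gamma|\le(1-\kappa)|\beta| .\]
Choose $d\in\N$ with $2(1-\kappa)^d\le1$. We show by induction on
$|\beta|$ that $\dim S_\beta\le2|\beta|^d$. If $\gamma=0$ or
$\gamma\notin\N_0^\theta$, then $\dim S_\beta\le2$. Otherwise
$\dim S_\beta\le4|\gamma|^d\le2|\beta|^d$. Hence $\dim S^{\le n}$ is
bounded by a polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Proposition \ref{feigin} gives (a) $\Leftrightarrow$ (b), and
Proposition \ref{growth} gives (c) $\Rightarrow$ (b). Assume (b). By
Proposition \ref{finitetype}, $\bq$ is of finite Cartan type. By
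\eqref{kappa} and Corollary \ref{serre} (b), all primitive elements of
$S$ lie in $V$; that is, $S=\toba(V)$. This conclusion applies equally
to $U^+_\bq$, which satisfies (b) by Proposition \ref{growth}. Hence
$S=\toba(V)=U^+_\bq$.
\end{proof}

\section{Pointed Hopf algebras with generic braiding}\label{lifting}

Let $H$ and $\Gamma$ be as in Theorem \ref{main}. We first determine the
graded Hopf algebra $\gr H$ of the coradical filtration
$H_0\subseteq H_1\subseteq\cdots$, and then lift its relations.

\subsection{The associated graded Hopf algebra}

Recall from \cite{AS1} that $\gr H\simeq R\#\kk\Gamma$. Here
$R=\bigoplus_{n\geq0}R^n$ is a graded Hopf algebra in the category of
Yetter-Drinfeld modules over $\Gamma$, with $R^0=\kk$, whose space of
primitive elements is $V=R^1$. The subalgebra generated by $V$ is
$\toba(V)$. As $\Gamma$ is abelian, a Yetter-Drinfeld module is a direct
sum $W=\bigoplus_{g\in\Gamma}W_g$ of $\Gamma$-modules, with braiding
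$c(w\ot w')=g\cdot w'\ot w$ for $w\in W_g$. A superscript
$\chi\in\widehat\Gamma$ denotes the subspace where $\Gamma$ acts by the
character $\chi$, and $\varepsilon$ is the trivial character.

The infinitesimal braiding of $H$ is $(V,c)$. By hypothesis it has a
basis $x_1,\dots,x_\theta$ with generic matrix $\bq$. If $\theta=0$,
then $H=\kk\Gamma$, which corresponds to the empty datum.

\begin{lema}\label{diagram}
Assume that $\gkd H<\infty$.
\begin{enumerate}
\item[(a)] $\bq$ is of finite Cartan type.
\item[(b)] There are $g_i\in\Gamma$ and $\chi_i\in\widehat\Gamma$ with
$x_i\in V_{g_i}^{\chi_i}$, so that $\chi_j(g_i)=q_{ij}$. If
$g_\beta=\prod_ig_i^{\beta_i}$ and
$\chi_\beta=\prod_i\chi_i^{\beta_i}$, then
$\beta\mapsto(g_\beta,\chi_\beta)$ is injective on $\zt$.
\item[(c)] $R$ is a domain, and $R=U^+_\bq$.
\end{enumerate}
\end{lema}

\begin{proof}
(a). We have $\gkd\toba(V)\le\gkd R\le\gkd\gr H\le\gkd H$. Theorem
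\ref{key} gives (a), and also $\toba(V)=U^+_\bq$.

(b). (Compare \cite[Lemma 1.3]{AS2}.) Write $x_i=\sum_gx_{i,g}$ with
$x_{i,g}\in V_g$. Since
$\sum_gg\cdot x_j\ot x_{i,g}=q_{ij}x_j\ot x_i$, every $g$ with
$x_{i,g}\ne0$ acts on $V$ as the operator
$\sigma_i:x_j\mapsto q_{ij}x_j$. Let $V'$ be the sum of the $V_g$ for
which $g$ acts as $\sigma_i$. It is spanned by the $x_j$ with
$\sigma_j=\sigma_i$. The $q_{ii}$-eigenspace of $\sigma_i$ in $V'$ is a
Yetter-Drinfeld submodule, spanned by those $x_j$ that also satisfy
$q_{ij}=q_{ii}$. For such $j$ we have $q_{ij}q_{ji}=q_{ii}^2$, so
$a_{ij}=2$ and $j=i$. Thus $\kk x_i$ is a Yetter-Drinfeld submodule,
which provides $g_i$ and $\chi_i$.

By \eqref{hi}, $\chi_\beta(g_i)\chi_i(g_\beta)=q_{ii}^{h_i(\beta)}$. So
$(g_\beta,\chi_\beta)$ determines $A\beta$, and hence $\beta$.

(c). For $n\ge2$, the map $r\mapsto\Delta(r)-r\ot1-1\ot r$ is an
embedding of Yetter-Drinfeld modules
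\begin{equation}\label{embedding}
R^n\longrightarrow\bigoplus_{0<k<n}R^k\ot R^{n-k}.
\end{equation}
By induction, $R^n$ is finite-dimensional and is the sum of the spaces
$R_\beta=(R^n)_{g_\beta}^{\chi_\beta}$ with $\beta\in\N_0^\theta$ and
$|\beta|=n$. By (b), the $R_\beta$ form a $\zt$-grading, respected by
the product and the coproduct. The braiding on $R_\alpha\ot R_\beta$ is
$q_{\alpha,\beta}$ times the flip.

Transposing the structure maps makes $S=R^*$ a graded braided Hopf
algebra for the generic matrix $\bq^t$. The transposes of the maps
\eqref{embedding} are surjective, so $S$ is generated in degree one.
Thus $S$ is a pre-Nichols algebra with $S^*=R$. By Proposition
\ref{feigin}, $R$ is a domain. By Theorem \ref{key}, all primitive
elements of $S$ have degree one. Transposing again, $R$ is generated by
$V$. Hence $R=\toba(V)=U^+_\bq$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

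(a) $\Rightarrow$ (b). Since $\kk\Gamma$ is a domain, $\Gamma$ is
torsion-free, hence free of finite rank. Let $A$, $g_i$, $\chi_i$ be
given by Lemma \ref{diagram}. We use the notation of the Appendix.

\smallskip
\emph{The parameters.} We have $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$. Along
a simple edge of the Dynkin diagram, $d_i=d_j$ and $q_{ii}=q_{jj}$. A
connected component $I$ has at most one multiple edge \cite[Th.
4.8]{K}. If there is one, label its ends so that $a_{ji}=-1$; then
$d_i=1$, $d_j=-a_{ij}$ and $q_{jj}=q_{ii}^{d_j}$. In either case there
is a scalar $q_I$, not a root of $1$, with $q_{ii}=q_I^{d_i}$ for all
$i\in I$. So \eqref{datum} holds.

\smallskip
\emph{The generators.} Let
$\Pc_g=\{a\in H:\Delta(a)=a\ot1+g\ot a\}$, on which $\Gamma$ acts by
conjugation. By the Taft-Wilson theorem \cite[Th. 5.4.1]{M}, the
projection $H_1\to H_1/H_0$ induces an exact sequence of
$\Gamma$-modules
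\begin{equation}\label{taft}
0\to\kk(1-g)\to\Pc_g\to V_g\to0 .
\end{equation}
Consider the preimage of $\kk x_i$ in $\Pc_{g_i}$. It has dimension two,
and $g_i$ acts on it with the distinct eigenvalues $1$ and $q_{ii}$. The
$q_{ii}$-eigenspace is $\Gamma$-stable and maps isomorphically onto
$\kk x_i$. So $x_i$ lifts to some $a_i\in\Pc_{g_i}^{\chi_i}$, and
$x_i\mapsto a_i$, $g\mapsto g$ defines a Hopf algebra map
$T\#\kk\Gamma\to H$.

\smallskip
\emph{The relations.} Let $i\ne j$, $r=1-a_{ij}$ and
$\beta=r\e_i+\e_j$. Since $z_{ij}$ is primitive in $T$, its image
$z_{ij}(a)$ lies in $\Pc_{g_\beta}^{\chi_\beta}$. By Lemma
\ref{diagram} (b), $V_{g_\beta}^{\chi_\beta}=0$. So \eqref{taft} gives
\[z_{ij}(a)=\lambda_{ij}(1-g_\beta),\qquad\lambda_{ij}\in\kk,\]
where we can take $\lambda_{ij}=0$ unless $g_\beta\ne1$ and
$\chi_\beta=\varepsilon$. If $i$ and $j$ lie in one component $I$, then
\[\chi_\beta(g_\beta)=q_{ii}^{r^2+ra_{ij}}q_{jj}=q_I^{rd_i+d_j}\ne1,\]
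so $z_{ij}(a)=0$. If $i\not\sim j$, then $r=1$ and we obtain
\eqref{rel3}, with $\lambda_{ij}=0$ unless $i$ and $j$ are linkable.

If $i$ is linkable to both $j$ and $k$, then
$\chi_j=\chi_k=\chi_i^{-1}$. Evaluating $\chi_i\chi_j=\varepsilon$ at
$g_ig_j$ gives $q_{jj}=q_{ii}^{-1}$, and likewise $q_{kk}=q_{ii}^{-1}$.
Hence $q_{jk}q_{kj}=q_{jj}q_{kk}=q_{jj}^2$, which forces $j=k$. So the
linkable pairs are disjoint. After rescaling one generator in each pair,
we have $\lambda_{ij}\in\{0,1\}$ for $i<j$. We have now a generic datum
$\D$ and a Hopf algebra map $\varphi:U(\D)\to H$.

\smallskip
\emph{The isomorphism.} Filter $U(\D)$ by giving degree $1$ to the $a_i$
and degree $0$ to $\Gamma$. Then $\varphi$ is filtered. The Serre
relations hold in $\gr U(\D)$; note that $z_{ij}$ and $z_{ji}$ are
proportional when $a_{ij}=0$. So we have maps
\[U^+_\bq\#\kk\Gamma\longrightarrow\gr U(\D)
\xrightarrow{\ \gr\varphi\ }\gr H .\]
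The first is surjective, and the composite is bijective by Lemma
\ref{diagram} (c). Hence $\gr\varphi$ is bijective, and so is $\varphi$.

\medskip
(b) $\Rightarrow$ (a). The matrix $\mathbf p=(\chi_j(g_i))$ of the datum
$\D$ is generic of finite Cartan type. Let $|g|$ be the word length of
$g\in\Gamma$ with respect to a basis $y_1,\dots,y_s$. Choose $m\in\N$
with $|g_ig_j|<2m$ for all $i,j$. Let $F_n\subseteq U(\D)$ be spanned by
the products $wg$, where $w$ is a word of length $\ell(w)$ in the $a_i$,
$g\in\Gamma$, and $m\ell(w)+|g|\le n$. This is an algebra filtration.

By \eqref{rel2} and \eqref{rel3}, the Serre relations hold modulo lower
terms. So $F_n/F_{n-1}$ is spanned by the $wg$ with $m\ell(w)+|g|=n$ and
$w$ in a fixed monomial basis of $U^+_{\mathbf p}$. Therefore
\[\dim F_n\le(2n+1)^s\dim\,(U^+_{\mathbf p})^{\le n},\]
and $\gkd H<\infty$ by Proposition \ref{growth}. Now Lemma \ref{diagram}
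(c) shows that $R$ is a domain. Since $\Gamma\simeq\Z^s$, the algebra
$\gr H\simeq R\#\kk\Gamma$ is an iterated skew Laurent extension of $R$.
It is therefore a domain, and so is $H$. \qed

\appendix

\section{Generic data and the algebras $U(\D)$}

The definitions below are due to Andruskiewitsch and Schneider
\cite{AS2}. Let $\Gamma$ be a free abelian group of finite rank. For a
Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ of finite type, let
$d_1,\dots,d_\theta$ be the least positive integers with
$d_ia_{ij}=d_ja_{ji}$. Write $i\sim j$ when $i$ and $j$ lie in one
connected component of the Dynkin diagram.

\begin{definition}
A \emph{generic datum} $\D$ for $\Gamma$ consists of the following.
\begin{itemize}
\item A Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ of finite type.
\item For each connected component $I$, a scalar $q_I\in\kk^\times$ that
is not a root of $1$.
\item Elements $g_i\in\Gamma$ and characters
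$\chi_i\in\widehat\Gamma$ such that, for $i\in I$ and all $j$,
\begin{equation}\label{datum}
\chi_i(g_i)=q_I^{d_i},\qquad
\chi_j(g_i)\chi_i(g_j)=q_I^{d_ia_{ij}} .
\end{equation}
\item Scalars $\lambda_{ij}\in\{0,1\}$, for $i<j$ and $i\not\sim j$,
which vanish unless $i$ and $j$ are \emph{linkable}. This means that
$i\not\sim j$, $g_ig_j\ne1$ and $\chi_i\chi_j=\varepsilon$.
\end{itemize}
\end{definition}

\begin{definition}
The algebra $U(\D)$ is generated by the group algebra $\kk\Gamma$ and
elements $a_1,\dots,a_\theta$, subject to
\begin{align}
ga_j&=\chi_j(g)\,a_jg,&&g\in\Gamma,\label{rel1}\\
(\ad a_i)^{1-a_{ij}}(a_j)&=0,&&i\ne j,\ i\sim j,\label{rel2}\\
a_ia_j-\chi_j(g_i)\,a_ja_i&=\lambda_{ij}(1-g_ig_j),
&&i<j,\ i\not\sim j.\label{rel3}
\end{align}
Here $\ad a_i(b)=a_ib-g_ibg_i^{-1}a_i$. The coproduct is given by
$\Delta(g)=g\ot g$ and $\Delta(a_i)=a_i\ot1+g_i\ot a_i$.
\end{definition}

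\begin{obs}
By \cite[Th. 4.3]{AS2}, every $U(\D)$ satisfies the standing hypotheses
of Theorem \ref{main}. That existence result is separate from Theorem
\ref{main}; it is neither used nor reproved here.
\end{obs}

\end{document}
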